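\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newenvironment{pf}{\noindent{\bf PROOF}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\ZZ}{{\mathbb Z}_+}

\begin{document}

\title{A short proof of the double-exponential bound\\ on a Janet basis of a $D$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chistov and Grigoriev which bounds the
degrees and the number of elements of a Janet basis of a $D$-module, for an
arbitrary admissible order. The proof uses the rank--nullity formula, Dickson's
lemma and one explicit partition of a staircase of monomials.
\end{abstract}

\section*{Introduction}

Let $A$ be either the Weyl algebra $F[X_1,\dots,X_n,D_1,\dots,D_n]$ over a field
$F$, or the algebra ${\cal F}[D_1,\dots,D_n]$ of differential operators over a
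field $\cal F$ with $n$ commuting derivations, for instance
${\cal F}=F(X_1,\dots,X_n)$. Janet bases, which go back to \cite{Janet}, play
for submodules of $A^l$ the role that Gr\"obner bases play for polynomial ideals.
For polynomials, double-exponential degree bounds are due to Giusti \cite{Giusti}
and to M\"oller and Mora \cite{MM}, and Dub\'e \cite{Dube} found a combinatorial
proof.

For $D$-modules such a bound was established by Chistov and Grigoriev \cite{CG}.
They solve linear systems over a homogenized Weyl algebra, by means of
non-commutative elimination and a normalization lemma, and then pass from
generators to Hilbert functions and back. The simplest earlier approach known to
us is that of Dub\'e. Aschenbrenner and Leykin \cite{AL} carried it over to left
ideals, i.e.\ to $l=1$, in a class of algebras containing the Weyl algebra, and
Liang \cite{Liang} to modules over polynomial rings; see \cite{Nagel} for a
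recent account. In this approach a recursive algorithm splits the monomials into
cones, and the result is shown to be a standard decomposition which controls the
Gr\"obner basis. Several decompositions are then brought to a common initial
degree, a second algorithm makes them exact, and their Macaulay constants are
estimated.

Here these constructions are replaced by one partition, which is given by a
direct definition. We obtain the theorem of \cite{CG} in the following explicit
form. Put $N=2n$ for the Weyl algebra and $N=n$ for an algebra of differential
operators, and let $p=N+1$.

\begin{thm}\label{t1}
Let a left submodule $I\subset A^l$ be generated by elements of degrees at most
$d$, and put
\[
M=(2d+2pl)^{2^p}.
\]
For every admissible order, $I$ has a Janet basis consisting of at most
$l(M+1)^N$ elements of degrees at most $M$. In particular, the degrees and the
number of elements are less than $(dl)^{2^{O(n)}}$.
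\end{thm}

\noindent As usual, the last expression presupposes $dl\ge2$. The characteristic
of the field is arbitrary.

\medskip
The plan is as follows. Consider the map $A^k\to A^l$ given by the generators of
$I$, one degree at a time. The monomials which are not leading in its image,
together with those which are not leading in its kernel, form a staircase $T$. By
the rank--nullity formula, $T$ has the Hilbert series of a free module
(Section~\ref{s2}). In Section~\ref{s3} we cut $T$ into tiles and show that the
level of a tile does not exceed the number of tiles of the same dimension. The
Hilbert series bounds these numbers (Section~\ref{s4}), and Theorem~\ref{t1}
follows (Sections~\ref{s5} and~\ref{s6}). The Appendix only reconciles two
wordings of the definition of a Janet basis.

The strategy is Dub\'e's: add the Hilbert functions of a submodule and of its
quotient, use a decomposition without gaps, and compare coefficients from the top
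dimension downwards. A related induction, with overlapping cones, is found in
Appendix~2 of \cite{CG}. Cells of one fixed level are familiar from Stanley
decompositions, see \cite{HVZ}. Treating large coordinates as infinite is a
common device for vector addition systems, cf.\ \cite{Rackoff}, and choosing
maximal cells from nested partitions imitates the Whitney decomposition of an
open set. The step which we have not found in the literature is Lemma~\ref{l3}:
maximal cells have no gaps, in each dimension separately. This is what makes both
algorithms and the Macaulay constants unnecessary. Since we homogenize only
exponents, no homogenized algebra is needed either. We have not optimized $M$;
for $l=1$ the bound of \cite{AL} in the Weyl algebra is smaller.

The proof also shows that a Janet basis is produced by one Gaussian elimination
over the coefficient field, applied to a matrix of size $(dl)^{2^{O(n)}}$ whose
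rows are monomial multiples of the generators. This recovers the complexity bound
of \cite{CG}. For polynomials this way of computing a basis is well known, see
\cite{Lazard}, \cite{WW}.

\section{Admissible orders and Janet bases}\label{s1}

Until Section~\ref{s6}, $A$ is the Weyl algebra. Its generators commute, except
that $D_iX_i=X_iD_i+1$. Write $(Y_1,\dots,Y_N)=(X_1,\dots,X_n,D_1,\dots,D_n)$.
Let $\ZZ$ be the set of nonnegative integers. For $a\in\ZZ^N$ put
$Y^a=Y_1^{a_1}\cdots Y_N^{a_N}$ and $|a|=a_1+\dots+a_N$. We denote the
coordinatewise order by $\preceq$ and the unit vectors by $\varepsilon_i$. The
$Y^a$ form a basis of $A$ over $F$, and for $\lambda\in F$ the relations give
\begin{equation}\label{e1}
Y_i\cdot\lambda Y^a=\lambda Y^{a+\varepsilon_i}+\sum_{b\preceq a}\lambda_bY^b
\qquad\mbox{with some }\lambda_b\in F.
\end{equation}

Let $e_1,\dots,e_l$ be the standard basis of $A^l$. A monomial $Y^ae_v$ is
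identified with the pair $(v,a)$ and has degree $|a|$. Let $A^l_m$ be the span of
the monomials of degrees at most $m$; it is zero for $m<0$. A linear order on
monomials is {\it admissible} if
\begin{enumerate}
\item[(a)] $a\preceq b$ implies $(v,a)\le(v,b)$;
\item[(b)] $(v,a)<(w,b)$ implies $(v,a+c)<(w,b+c)$ for all $c\in\ZZ^N$.
\end{enumerate}
Fix such an order. The leading monomial $o(f)$ of $0\ne f\in A^l$ is the greatest
monomial occurring in $f$. From (\ref{e1}), (a) and (b) we get
\begin{equation}\label{e2}
Y_iA^l_m\subset A^l_{m+1},\qquad
o(f)=(v,a)\ \Longrightarrow\ o(Y_if)=(v,a+\varepsilon_i).
\end{equation}

For $V\subset A^l$ put $o(V)=\{o(f):0\ne f\in V\}$. A finite set $G\subset I$ is
a {\it Janet basis} of $I$ if for every $(v,a)\in o(I)$ there is $(v,b)\in o(G)$
with $b\preceq a$. By Gaussian elimination, a finite-dimensional subspace $V$ has
an {\it echelon basis} $G$, that is, a basis with distinct leading monomials.
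Then $o(V)=o(G)$, so $o(V)$ has exactly $\dim V$ elements.

\section{The staircase corresponding to a system of generators}\label{s2}

Let $C_l=\{1,\dots,l\}\times\ZZ^p$ be the disjoint union of $l$ copies of
$\ZZ^p$. A subset of $C_l$ is a {\it staircase} if, within each copy, it is
closed under decreasing coordinates. In this section a point of $C_l$ is written
as $(v,a_0,a)$ with $a_0\in\ZZ$ and $a\in\ZZ^N$.

\begin{lem}\label{l1}
Let subspaces $V_m\subset A^l_m$, $m\ge0$, satisfy $V_m\subset V_{m+1}$ and
$Y_iV_m\subset V_{m+1}$ for all $i$. Then
\[
T(V)=\{(v,a_0,a)\in C_l\ :\ (v,a)\notin o(V_{a_0+|a|})\}
\]
is a staircase, and it has exactly $\dim A^l_m/V_m$ points with $a_0+|a|=m$.
\end{lem}

\begin{pf}
The complement of $T(V)$ is closed under increasing $a_0$, since
$V_m\subset V_{m+1}$. It is closed under increasing $a_i$, $i\ge1$, by
$Y_iV_m\subset V_{m+1}$ and (\ref{e2}). The points with $a_0+|a|=m$ correspond
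bijectively to the monomials of $A^l_m$, and $\dim V_m$ of them are excluded.
\end{pf}

Let $f_1,\dots,f_k\in A^l_d$ generate $I$; one may take $k\le\dim A^l_d$. Define
a homomorphism of left modules $\varphi:A^k\to A^l$ by
$\varphi(u_1,\dots,u_k)=\sum u_jf_j$, and put
\[
V_m=\varphi(A^k_{m-d})\subset A^l_m,\qquad W_m=A^k_m\cap\ker\varphi .
\]
Then $I=\bigcup_mV_m$. By (\ref{e2}), Lemma~\ref{l1} applies to both sequences.
On $A^k$ we may use any admissible order, say the lexicographic one. Put
\[
T=T(V)\sqcup T(W)\subset C_{l+k}.
\]
Define the degree of a point to be $a_0+|a|$ in the first $l$ copies, and
$d+a_0+|a|$ in the last $k$ copies. Since $A^k_{m-d}/W_{m-d}\simeq V_m$, the
number of points of degree $m$ in $T$ is
\[
\dim A^l_m/V_m+\dim V_m=\dim A^l_m=l\binom{m+N}{N}.
\]
In other words,
\begin{equation}\label{e3}
\sum_{x\in T}t^{\deg x}=\frac{l}{(1-t)^p}.
\end{equation}

\section{Cutting a staircase into tiles}\label{s3}

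In this section $T\subset C_L$ is an arbitrary staircase. For $r\ge0$ split $\ZZ$
into the points $0,\dots,r-1$ and the ray $\{r,r+1,\dots\}$. Doing so in every
coordinate, we split each copy of $\ZZ^p$ into {\it cells of level $r$}. Within a
given copy, such a cell is described by its {\it word}
\[
\alpha\in\{0,\dots,r-1,\infty\}^p,
\]
where $\infty$ stands for the ray. The {\it dimension} of the cell is the number
of entries $\infty$. We regard the level as part of the data of a cell. A cell of
level $r\ge1$ lies in a unique cell of level $r-1$, its {\it parent}. The word of
the parent is obtained by replacing every entry $r-1$ by $\infty$.

A {\it tile} is a cell contained in $T$ which either has level $0$ or has a
parent not contained in $T$. For example, the staircase
$\{a_1<2\mbox{ or }a_2<3\}\subset\ZZ^2$ has the tiles
$(0,0),(0,\infty),(\infty,0)$ of level $1$, the tiles
$(1,1),(1,\infty),(\infty,1)$ of level $2$, and the tiles $(2,2),(\infty,2)$ of
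level $3$.

\begin{lem}\label{l2}
The tiles form a finite partition of $T$.
\end{lem}

\begin{pf}
Dickson's lemma \cite{Dickson} states that every subset of $\ZZ^p$ has finitely
many minimal elements. Let $r$ bound the coordinates of the minimal points of
$C_L\setminus T$. Whether a point lies above one of these depends only on its
cell of level $r$. So $T$ is a union of cells of level $r$. Hence no tile has a
greater level, and there are finitely many tiles. The cells containing a given
$x\in T$ form a decreasing chain, and exactly one of them is a tile, namely the
first one contained in $T$.
\end{pf}

Denote by $c_s$ the number of tiles of dimension $s$, for $0\le s\le p$.

\begin{lem}\label{l3}
If there is a tile of dimension $s$ and level $r\ge2$, then there is a tile of
dimension $s$ and level $r-1$. Consequently, every tile of dimension $s$ has
level at most $c_s$.
\end{lem}

\begin{pf}
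We work in the copy of $\ZZ^p$ containing the given tile. Since $T$ is a
staircase, a cell with word $\alpha$ lies in $T$ if and only if all points
$a\preceq\alpha$ lie in $T$. This condition does not involve the level, and it is
preserved when the word decreases.

Let $\alpha$ be the word of the tile. Replace every entry $r-1$ by $r-2$, and
call the result $\beta$. It describes a cell of level $r-1$ and dimension $s$,
which lies in $T$ because $\beta\preceq\alpha$. Let $\alpha'$ and $\beta'$ be the
words of the two parents. We get $\alpha'$ from $\alpha$ by replacing the entries
$r-1$ by $\infty$, and we get $\beta'$ from $\alpha$ by replacing the entries
$r-1$ and $r-2$ by $\infty$. So $\alpha'\preceq\beta'$. The cell $\alpha'$ does
not lie in $T$, hence neither does the cell $\beta'$. Thus $\beta$ is a tile.

By repeating this step we find tiles of dimension $s$ at all the levels
$1,\dots,r$, whence $r\le c_s$.
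\end{pf}

\section{Bound on a staircase with the Hilbert series of a free module}\label{s4}

\begin{thm}\label{t2}
Let the degree of a point in the $v$-th copy of $C_L$ be the sum of its
coordinates plus an integer $d_v$, where $0\le d_v\le d$. Let a staircase
$T\subset C_L$ satisfy (\ref{e3}) with $l\ge1$. Then $T$ is a union of cells of
some level $R$ such that $2pR\le M=(2d+2pl)^{2^p}$.
\end{thm}

\begin{pf}
Put $h_s=d+pc_s$. For a tile $P$ let $\delta(P)$ be the degree of its least
point. The coordinates of this point do not exceed the level of $P$, so
Lemma~\ref{l3} gives $\delta(P)\le h_{\dim P}$. The tile $P$ contributes
$t^{\delta(P)}/(1-t)^{\dim P}$ to the sum (\ref{e3}). Using Lemma~\ref{l2} and
substituting $t=1-z$, we obtain an identity of Laurent polynomials
\[
\sum_P(1-z)^{\delta(P)}z^{-\dim P}=l\,z^{-p}.
\]
The coefficient of $z^{-p}$ gives $c_p=l$. For $0\le s<p$ the coefficient of
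$z^{-s}$ gives
\[
c_s=-\sum_{\dim P>s}(-1)^{\dim P-s}\binom{\delta(P)}{\dim P-s}
\le\sum_{i=1}^{p-s}c_{s+i}\,h_{s+i}^{\,i}.
\]
Multiply by $p$ and add $d$. Since $h_p\ge1$, we get
\begin{equation}\label{e4}
h_s\le d+\sum_{i=1}^{p-s}(h_{s+i}-d)\,h_{s+i}^{\,i}
\le\sum_{i=1}^{p-s}h_{s+i}^{\,i+1}.
\end{equation}
Put $q=2d+2pl$. We show by descending induction that
$h_s\le\frac12\,q^{2^{p-s}}$. For $s=p$ this is an equality. For $s<p$,
inequality (\ref{e4}) and $i+1\le2^i$ yield
\[
h_s\le\sum_{i=1}^{p-s}2^{-i-1}q^{(i+1)2^{p-s-i}}\le\tfrac12\,q^{2^{p-s}}.
\]
Now take $R=\max_sc_s$. Then $pR\le\max_sh_s\le M/2$. By Lemma~\ref{l3} every
tile has level at most $R$, and so is a union of cells of level $R$. The same is
therefore true of $T$.
\end{pf}

\section{Proof of Theorem~\ref{t1} for the Weyl algebra}\label{s5}

Let $V_m$ and $T$ be as in Section~\ref{s2}, and take $R$ from Theorem~\ref{t2}.
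We claim that an echelon basis $G$ of $V_M$ is a Janet basis of $I$.

Let $(v,a)\in o(I)$. Then $(v,a)\in o(V_{a_0+|a|})$ for some $a_0\ge0$, that is,
$(v,a_0,a)\notin T$. Put $b_i=\min\{a_i,R\}$ for $0\le i\le N$, and
$b=(b_1,\dots,b_N)$. The points $(v,a_0,a)$ and $(v,b_0,b)$ lie in the same cell
of level $R$, so $(v,b_0,b)\notin T$. Since $b_0+|b|\le pR$, this gives
\begin{equation}\label{e5}
(v,b)\in o(V_{pR})\subset o(V_M)=o(G),\qquad b\preceq a,
\end{equation}
as claimed.

The elements of $G$ have degrees at most $M$, and their number is at most
$\dim A^l_M\le l(M+1)^N<M^{2p}$. If $dl\ge2$, then
$2d+2pl\le2(p+1)dl\le(dl)^{p+2}$. Hence the degrees and the number of elements
are less than
\[
(dl)^{2p(p+2)2^p}=(dl)^{2^{O(n)}}.
\]
This settles the case of the Weyl algebra. Note that $G$ is found by row
reduction of the vectors $Y^af_j$ with $|a|\le M-d$, since these span $V_M$.

\section{The case of algebras of differential operators}\label{s6}

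Let $A={\cal F}[D_1,\dots,D_n]$, where $D_i\lambda=\lambda D_i+\partial_i(\lambda)$
for $\lambda\in\cal F$ and $\partial_1,\dots,\partial_n$ are the derivations of
$\cal F$. As in \cite{CG}, the monomials are $D^ae_v$ and the degree is taken
with respect to $D_1,\dots,D_n$. Put $N=n$ and $Y_i=D_i$, and understand all
subspaces and dimensions over $\cal F$ acting on the left. The $Y^a$ form a basis
of $A$, and
\[
D_i\cdot\lambda D^a=\lambda D^{a+\varepsilon_i}+\partial_i(\lambda)D^a
\]
is of the form (\ref{e1}). The map $\varphi$ is $\cal F$-linear, being a
homomorphism of left $A$-modules. Nothing else about $A$ was used in
Sections~\ref{s1}--\ref{s5}, so they apply unchanged. This completes the proof of
Theorem~\ref{t1}.

\section*{Appendix: The left submodule generated by the leading monomials}

We defined a Janet basis in the customary way, by divisibility of exponents. In
Section~1 of \cite{CG} the condition is worded differently: $o(G)$ and $o(I)$
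must generate the same left submodule of $A^l$. For differential operators the
two conditions coincide, since $D^cD^b=D^{b+c}$. In the Weyl algebra they differ
if read literally, since $X_1D_1\notin AX_1$. We check that the basis $G$ of
Section~\ref{s5} satisfies the literal condition too, when $F$ has characteristic
zero as in \cite{CG}.

Let $H$ be the left submodule generated by $o(G)$, and let $(v,a)\in o(I)$. Take
$b$ from (\ref{e5}) and write $Y^b=X^\mu D^\nu$. Since $|\mu|\le pR$ and
$2pR\le M$, (\ref{e2}) shows that $X^\mu D^{\nu+\gamma}e_v\in o(V_M)=o(G)$ for
all $\gamma\preceq\mu$. Thus
\begin{equation}\label{e6}
X^\mu D^{\nu+\gamma}e_v\in H\qquad\mbox{for all }\gamma\preceq\mu .
\end{equation}
If $\mu_i>0$, the identity
\[
D_i\cdot X^\mu D^{\nu+\gamma}-X^\mu D^{\nu+\gamma+\varepsilon_i}
=\mu_iX^{\mu-\varepsilon_i}D^{\nu+\gamma}
\]
shows that (\ref{e6}) remains true with $\mu-\varepsilon_i$ in place of $\mu$.
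Descending to $\mu=0$, we get $D^\nu e_v\in H$. As $b\preceq a$, the monomial
$Y^ae_v$ is a left multiple of $D^\nu e_v$. Hence $o(I)\subset H$, as required.

\end{document}
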